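# The Nash–Moser theorem with one derivative: sharp existence and failure of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which parts of the Nash–Moser inverse function theorem survive under first-order hypotheses. Existence survives, even for nonsmooth set-valued maps: smooth data have smooth solutions, the loss of derivatives is that of the linearized problem, and our regularity threshold is optimal. Uniqueness does not survive. We construct a $C^1$ tame self-map of $C^\infty(\mathbb T)$ whose derivative is everywhere invertible, with uniform bounds and no loss of derivatives, and whose fibres are all curves. Local injectivity holds when the derivative is Hölder continuous, and fails for every modulus of continuity weaker than all Hölder moduli.

## 1. Introduction

### 1.1 Setting

A *scale* is a decreasing family of Banach spaces $(X_s)_{s\ge0}$, with norms nondecreasing in $s$, together with linear operators $S_\theta:X_0\to X:=\bigcap_sX_s$, $\theta\ge1$, such that
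$$\|S_\theta x\|_t\le C_{s,t}\theta^{t-s}\|x\|_s,\qquad \|x-S_\theta x\|_s\le C_{s,t}\theta^{s-t}\|x\|_t\qquad(s\le t).\tag{1}$$
The space $X$ is a Fréchet space. For $s>0$ and $1\le q\le\infty$ we use the real interpolation norms
$$|x|_{s,q}=\big\|\big(2^{js}\mathcal K^{s+1}_j(x)\big)_{j\ge0}\big\|_{\ell^q},\qquad \mathcal K_j^T(x)=\inf_{x=x'+x''}\big(\|x'\|_0+2^{-jT}\|x''\|_T\big).$$
For Sobolev spaces $H^s$, the norm $|\cdot|_{s,2}$ is equivalent to $\|\cdot\|_s$. For Hölder spaces of non-integer order, the same is true of $|\cdot|_{s,\infty}$.

Fix two scales $(X_s)$ and $(Y_s)$, exponents $p,m,\ell\ge0$ and $0\le b\le d$, a radius $R>0$, and constants $M,A_s,B_s\ge1$. Put
$$U=\{x\in X:\|x\|_p<R\},\qquad V=\{y\in Y:\|y\|_{p+d}<R\}.$$
Let $F:U\to Y$ be Gâteaux differentiable with $F(0)=0$. The first-order Nash–Moser hypotheses are that, for all $x\in U$,
$$\|DF(x)h\|_s\le MA_s\big(\|h\|_{s+m}+\|x\|_{s+m}\|h\|_m\big)\qquad(s\ge0),\tag{2}$$
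and that for each $v\in Y$ the equation $DF(x)u=v$ has a solution with
$$\|u\|_s\le B_s\big(\|v\|_{s+d}+\|x\|_{s+\ell}\|v\|_b\big)\qquad(s\ge0).\tag{3}$$
The parameter $M$ describes singular perturbations. If the right inverse has size $\varepsilon^{-g}$, one multiplies $F$ by $M=\varepsilon^{-g}$.

### 1.2 Previous results

**With second derivatives.** A smooth tame map whose derivative has a smooth tame inverse is a local diffeomorphism (Hamilton [Ha]). Existence with the exact loss $d$ is due to Hörmander [Hö] in Hölder spaces and to Baldi and Haus [BH] in Sobolev spaces. In our notation, [BH] has $p=b=0$. It requires tame bounds on $D^2F$ and data small in $Y_\beta$, with $\beta>2d$ and $\beta\ge\ell$.

**With one derivative.** Ekeland [E] proved surjectivity for Gâteaux differentiable maps when the term $\|x\|_{s+\ell}\|v\|_b$ is absent from (3). Ngai and Théra [NT] and Ivanov and Zlateva [IZ1] treated set-valued maps. Their bounds depend on $x$ at most through norms of order $\le s$, so they do not cover (3) with $\ell>0$.

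The strongest first-order result under (3) is that of Ekeland and Séré [ES1]; see [ES2] for a continuous selection of solutions. It concerns single-valued Gâteaux differentiable maps, with $b=d$ and $p=\max(m,\ell)$. For $p\le s<\beta-d$, $\eta>0$ and $\|y\|_\beta\le\delta M^{-\eta}$, it gives a solution with $\|x\|_s\le CM^\eta\|y\|_\beta$. It does not reach $s=\beta-d$, and it does not give smooth solutions for smooth data.

**Injectivity.** In this first-order literature, injectivity or uniqueness is either assumed or derived from additional hypotheses [IZ2, ES2]. Ivanov and Zlateva [IZ2] point out that the question needs further study even in Banach spaces. Hamamdjiev and Zlateva [HZ] prove Hadamard's global inversion theorem for continuously Gâteaux differentiable maps, under an extra bound on the local oscillation of $DF$ in operator norm.

In finite dimension, an everywhere differentiable map with invertible derivative is locally injective. Saint Raymond [SR] proves this and shows that it does not extend to infinite dimension. A Fréchet differentiable map with invertible derivative, however, always has discrete fibres.

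### 1.3 New results

Let $F:X\rightrightarrows Y$ be set-valued and put $G=\{(x,y)\in U\times V:y\in F(x)\}$. We assume:

**(F0)** $G$ contains $(0,0)$ and is closed in $U\times V$.

**(F1)** If $(x,y)\in G$, $x+h\in U$ and $\|h\|_m\le1$, there is $y'\in F(x+h)$ with
$$\|y'-y\|_s\le MA_s\big(\|h\|_{s+m}+\|x\|_{s+m}\|h\|_m\big)\quad\text{for all }s\ge0.$$

**(F2)** If $(x,y)\in G$ and $v\in Y$, there are $u\in X$ satisfying (3) and sequences $t_n\downarrow0$, $v_n\to v$ with $y+t_nv_n\in F(x+t_nu)$. Moreover, for some finite $c=c(x,y,v)$,
$$\|v_n\|_s\le cA_s\big(1+\|x\|_{s+m}+\|u\|_{s+m}+\|v\|_{s+m}\big)\quad\text{for all }n,s.\tag{4}$$

Condition (F2) says that the contingent derivative is tamely surjective, and (4) is a domination condition of the kind used in [NT]. For single-valued maps, (4) follows from (F1) after discarding finitely many $n$. A Gâteaux differentiable map as in §1.1 satisfies (F0)–(F2), with $2A_s$ in place of $A_s$, by the mean value inequality.

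**Theorem A (existence).** *Assume (F0)–(F2). Let $\eta>0$ and*
$$\beta>\max(p+d,\ b+\ell).$$
*There are constants $\delta>0$ and $C_s$ such that, for every $y\in Y_0$ with $|y|_{\beta,\infty}\le\delta M^{-\eta}$, there is $x\in X_p$ with $\|x\|_p<R$ and the following properties.*

1. *$|x|_{s,q}\le C_s|y|_{s+d,q}$ for all $s>0$ and $1\le q\le\infty$.*
2. *Some sequence in $G$ converges to $(x,y)$ in $X_t\times Y_{t+d}$ for all $0\le t<\beta-d$.*
3. *If $y\in Y$, then $x\in X$ and $y\in F(x)$.*

*Each of $\delta$ and $C_s$ depends on $F$ only through finitely many of the $A_t,B_t$. In particular, they do not depend on $M$.*

For data of finite regularity, property 2 gives $F(x)=y$ whenever $F$ is single-valued and extends continuously to a neighbourhood of $x$ in one of these spaces $X_t$.

For $p=b=0$ our condition is $\beta>\max(d,\ell)$. Thus the restriction $\beta>2d$ of [BH] is unnecessary, which is an improvement even for smooth maps. Section 3 shows that the loss and the threshold are optimal, and that for $\ell>0$ one can take neither $\beta=b+\ell$ nor $\eta=0$. It also derives metric regularity.

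Theorem A does not formally contain all the earlier results. Like [Ha], we assume the estimates for all $s$, whereas [BH, ES1] need only a long finite range. The endpoint $\beta=\ell$ is allowed in [BH] under its second-order hypotheses. The papers [E, NT, IZ1] need no smoothing operators.

Now let $H^s=H^s(\mathbb T;\mathbb R)$. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(0+)=0$ and
$$\omega(t)/t^\alpha\to\infty\quad\text{as }t\downarrow0,\quad\text{for every }\alpha>0.\tag{5}$$

**Theorem B (failure of uniqueness).** *There is a map $F:H^0\to H^0$ with the following properties, for every $s\ge0$.*

1. *$F:H^s\to H^s$ is Lipschitz and Gâteaux differentiable. Each $DF(x)$ is an isomorphism of $H^s$, and*
$$C_s^{-1}\|h\|_s\le\|DF(x)h\|_s\le C_s\|h\|_s$$
*with $C_s$ independent of $x$. The maps $(x,h)\mapsto DF(x)^{\pm1}h$ are continuous from $H^0\times H^s$ to $H^s$.*
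2. *$\|(DF(x)-DF(x'))h\|_s\le C_s\,\omega(\|x-x'\|_0)\,\|h\|_{s+1}$.*
3. *For a continuous linear functional $\xi$, the map $x\mapsto(\xi(x),F(x))$ is a homeomorphism $H^s\to\mathbb R\times H^s$, and also $C^\infty\to\mathbb R\times C^\infty$.*
4. *On no nonempty open subset of $H^s$ or of $C^\infty$ is $F$ injective, and on none does it have a Gâteaux differentiable right inverse.*

So Hamilton's theorem is false for $C^1$ tame maps. Hadamard's theorem is false for continuously Gâteaux differentiable maps of Hilbert space. In particular, the injectivity assumption in [IZ2] and the oscillation assumption in [HZ] cannot be dropped.

The usual interpolation argument for uniqueness (compare [Ha]), combined with Theorem A, shows that (5) is sharp.

**Theorem C (Hölder derivatives).** *Let $F$ be as in §1.1, with every $DF(x)$ bijective. Suppose that for some $\alpha\in(0,1]$ and all $x,x'$ near $0$,*
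$$\|(DF(x)-DF(x'))h\|_0\le C\|x-x'\|_m^\alpha\|h\|_m.$$
*Then $F$ restricts to a homeomorphism between open neighbourhoods of $0$ in $X$ and $Y$. Its inverse satisfies the estimates of Theorem A and has a jointly continuous Gâteaux derivative.*

## 2. Proof of Theorem A

We use the telescoping scheme of Nash [N2] and Hörmander [Hö]. Each Newton step is replaced by a continuation in which $y$ moves with a fixed velocity $g$ and the velocity of $x$ is smoothed. This produces no quadratic error.

As in [ES1], we cut off $x$ at a higher frequency than $y$. We show that the error due to the cutoff then decays faster than every power of the frequency, in every norm. The sharp estimates follow from this.

### 2.1 Preliminaries

From (1) we get
$$\|(S_{2\theta}-S_\theta)x\|_t\le C\theta^{t-s}\|x\|_s\qquad\text{for all }s,t\ge0,\tag{6}$$
and, by optimizing in $\theta$, the interpolation inequality $\|x\|_s\le C\|x\|_0^{1-s/t}\|x\|_t^{s/t}$ for $s\le t$.

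Put $\Delta_0=S_1$ and $\Delta_j=S_{2^j}-S_{2^{j-1}}$. Applying (1) and (6) to both parts of a decomposition $y=y'+y''$ gives
$$\|\Delta_jy\|_t\le C2^{jt}\mathcal K_j^T(y)\quad(t\ge0),\qquad \|y-S_{2^j}y\|_0\le C\mathcal K^T_j(y).\tag{7}$$
Hence, if $|y|_{s,\infty}<\infty$ and $t<s$, then $S_{2^j}y\to y$ in $Y_t$ and $\|y\|_t\le C|y|_{s,\infty}$. We also have
$$\|y\|_0\le|y|_{s,\infty}\le|y|_{s,q}\le2\|y\|_{s+1},\qquad |y|_{s,\infty}\le C\|y\|_s.$$
Finally, for $s>0$,
$$\|h_j\|_0\le c_j2^{-js}\ \text{ and }\ \|h_j\|_{s+1}\le c_j2^j\ \text{ for all }j\quad\Longrightarrow\quad\Big|\sum h_j\Big|_{s,q}\le C_s\|c\|_{\ell^q}.\tag{8}$$
Indeed, $2^{js}\mathcal K_j^{s+1}(\sum h_i)\le\sum_{i>j}c_i2^{(j-i)s}+\sum_{i\le j}c_i2^{i-j}$, and Young's inequality applies.

### 2.2 One continuation step

Choose $\kappa_s\ge1$ with $\|S_\theta w\|_{s+\ell}\le\kappa_s\theta^\ell\|w\|_s$, and put $D_s=B_se^{B_s\kappa_s}$. For $\bar x\in X$ and $g\in Y$ define
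$$P_s=\|g\|_{s+d}+\|\bar x\|_{s+\ell}\|g\|_b,\qquad \mathcal W(\bar x,g)=\{w\in X:\|w\|_s\le D_sP_s\text{ for all }s\ge0\}.$$
Boxes of this kind were used in [IZ1]. The proof below is an ordering argument of Bishop–Phelps–Ekeland type. The letter $N$ denotes a positive integer.

**Lemma 1.** *Let $(\bar x,\bar y)\in G$, $g\in Y$ and $\theta\ge1$, with $\theta^\ell\|g\|_b\le1$. Write $\mathcal W=\mathcal W(\bar x,g)$. Given numbers $E_N>0$, let $\mathcal E=\{e\in Y:\|e\|_N\le E_N\text{ for all }N\}$. Suppose that for all $u,w\in\mathcal W$, with $x=\bar x+S_\theta w$ and $r=S_\theta u-u$:*

*(a) $x\in U$, and $\bar y+[0,1]g+\mathcal E\subset V$;*

*(b) $MA_N\big(\|r\|_{N+m}+(\|x\|_{N+m}+\|u\|_{N+m})\|r\|_m\big)\le E_N/2$ for all $N$;*

*(c) $A_N\big(1+\|x\|_{N+m}+\|u\|_{N+m}+\|g\|_{N+m}\big)/E_N\to0$ as $N\to\infty$.*

*Then $\bar y+g+e\in F(\bar x+S_\theta w)$ for some $w\in\mathcal W$ and $e\in\mathcal E$.*

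*Proof.* Let $\phi_s$ solve $\phi_s'=B_s(P_s+\kappa_s\phi_s)$ with $\phi_s(0)=0$. It is convex, and $0\le\phi_s,\phi_s'\le D_sP_s$ on $[0,1]$. Order $[0,1]\times X\times Y$ by declaring $(t,w,e)\preceq(t',w',e')$ when $t\le t'$ and
$$\|w'-w\|_s\le\phi_s(t')-\phi_s(t)\ \text{ for all }s,\qquad \|e'-e\|_N\le(t'-t)E_N\ \text{ for all }N.$$
Let $\mathcal Z$ be the set of triples $(t,w,e)\succeq(0,0,0)$ with $\bar y+tg+e\in F(\bar x+S_\theta w)$. It contains $(0,0,0)$, and its elements have $w\in\mathcal W$ and $e\in\mathcal E$.

Given a nonempty chain in $\mathcal Z$, take a nondecreasing sequence in it along which $t$ tends to its supremum. This sequence is Cauchy in every norm. Its limit lies in $\mathcal Z$ by (a) and (F0), and is an upper bound for the chain. By Zorn's lemma, $\mathcal Z$ has a maximal element $(t,w,e)$. It suffices to show that $t=1$.

Suppose $t<1$. Apply (F2) at $(x,y)=(\bar x+S_\theta w,\ \bar y+tg+e)$ with $v=g$, obtaining $u,t_n,v_n$. By (3),
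$$\|u\|_s\le B_s\big(P_s+\kappa_s\theta^\ell\|w\|_s\|g\|_b\big)\le\phi_s'(t).$$
So $u\in\mathcal W$, and by convexity $t_n\|u\|_s\le\phi_s(t+t_n)-\phi_s(t)$.

By (4) and (c), there is $N_1$ such that $\|v_n-g\|_N\le E_N/2$ for all $N\ge N_1$ and all $n$. Since $v_n\to g$, this holds for all $N$ once $n$ is large. For large $n$ we also have
$$t+t_n\le1,\qquad (x+t_nu,\ y+t_nv_n)\in G,\qquad x+t_nS_\theta u\in U,\qquad t_n\|r\|_m\le1.$$
Apply (F1) at $(x+t_nu,\ y+t_nv_n)$ with $h=t_nr$. By (b), we get $y'\in F(x+t_nS_\theta u)$ with $\|y'-y-t_nv_n\|_N\le t_nE_N/2$ for all $N$. Therefore
$$(t+t_n,\ \ w+t_nu,\ \ e+y'-y-t_ng)$$
lies in $\mathcal Z$ and is strictly above $(t,w,e)$. This contradicts maximality. ∎

### 2.3 The iteration

Choose $\epsilon\in(0,1]$ with $\gamma:=\beta-b-(1+\epsilon)\ell>0$, and an integer $N_0\ge\beta+d$. Put
$$\eta'=\frac{\eta}{2\ell+1},\qquad\Lambda_j=2^jKM^{\eta'},\qquad\theta_j=\Lambda_j^{1+\epsilon},\qquad\delta=\delta_0K^{-2\ell},$$
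where $K\ge1$ and $\delta_0\in(0,1]$ will be fixed below. We may assume $y\ne0$. Let $\sigma=\|y\|_0$ and $\rho=|y|_{\beta,\infty}$. Then
$$0<\sigma\le\rho\le\rho\Lambda_0^{2\ell}\le\delta_0,\qquad M\le\Lambda_j^{1/\eta'}.$$
Constants denoted by $C$, with or without decorations, may depend on the norm indices. They never depend on $j,y,M,K,\delta_0$.

We construct $w_j\in X$ and $e_j\in Y$ recursively. Given them for indices below $j$, set
$$x_j=\sum_{i<j}S_{\theta_i}w_i,\qquad \bar e_j=\sum_{i<j}e_i,\qquad y_j=\sum_{i<j}(g_i+e_i),$$
where the $g_i$ are defined by
$$\sum_{i\le j}g_i=S_{2^j}y-S_{\Lambda_j}\bar e_j.\tag{9}$$
Thus $g_0=\Delta_0y$, and for $j\ge1$,
$$g_j=\Delta_jy-S_{\Lambda_j}e_{j-1}-(S_{\Lambda_j}-S_{\Lambda_{j-1}})\bar e_{j-1}.$$
For any $N$ and $\sigma'>0$, we have
$$\|e_i\|_N\le\sigma'\Lambda_i^{-N}\ \text{ for }i<j\quad\Longrightarrow\quad\|g_j-\Delta_jy\|_t\le C\sigma'\Lambda_j^{t-N}\ \text{ for all }t\ge0.\tag{10}$$
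To see this, use $\|S_{\Lambda_j}e_{j-1}\|_t\le C\Lambda_j^t\|e_{j-1}\|_0$, and (6) with $\|\bar e_{j-1}\|_N\le2\sigma'$.

**Claim.** *There are constants $C_N^*$ such that, for $K=\max(1,C^*_{N_0})$ and $\delta_0$ small, we can arrange for all $i\ge0$ that*
$$(x_{i+1},y_{i+1})\in G,\qquad w_i\in\mathcal W(x_i,g_i),\qquad\|e_i\|_N\le C_N^*\sigma\Lambda_i^{-N-1}\ \text{ for all }N.\tag{11}$$

*Proof.* Assume (11) for $i<j$. Of the bounds on $e_i$, we use only their consequence
$$\|e_i\|_{N_0}\le\sigma\Lambda_i^{-N_0}.\tag{12}$$
The constants below therefore do not depend on the $C_N^*$, and the definition of $C_N^*$ will not be circular.

By (7), (10) and (12), for $i\le j$,
$$\|g_i\|_t\le C\rho\,2^{i(t-\beta)}\quad(t\le N_0),\qquad\|g_i\|_t\le C\sigma\Lambda_i^t\quad(t\ge0).\tag{13}$$
In particular, if $\delta_0$ is small,
$$\theta_i^\ell\|g_i\|_b\le C\rho\Lambda_0^{2\ell}2^{-i\gamma}\le2^{-i\gamma}.\tag{14}$$

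Let $w_j$ be any element of $\mathcal W_j:=\mathcal W(x_j,g_j)$. By (1), $\|x_i\|_{s+\ell}\le C\theta_i^\ell\sum_{k<i}\|w_k\|_s$. The definition of $\mathcal W$ and (14) then give
$$\|w_i\|_s\le C\Big(\|g_i\|_{s+d}+2^{-i\gamma}\sum_{k<i}\|w_k\|_s\Big)\qquad(i\le j,\ s\ge0).\tag{15}$$
Since $\prod_i(1+C2^{-i\gamma})<\infty$, the discrete Gronwall inequality yields
$$\sum_{i\le j}\|w_i\|_s\le C\sum_{i\le j}\|g_i\|_{s+d}.\tag{16}$$

Now let $u,w\in\mathcal W_j$, $x=x_j+S_{\theta_j}w$ and $r=S_{\theta_j}u-u$. From (13), (16) and $p+d<\beta$,
$$\|x\|_p\le C\rho,\qquad\|x\|_s+\|u\|_s\le C\sigma\Lambda_j^{s+d+1}\quad(s\ge0).\tag{17}$$
Hence, for every $L\ge0$,
$$\|r\|_s\le C\theta_j^{-L}\|u\|_{s+L}\le C\sigma\Lambda_j^{s+d+1-\epsilon L}.$$
The left side of (b) in Lemma 1 is therefore at most
$$C\sigma\Lambda_j^{1/\eta'+2(N+m+d+1)-\epsilon L}.$$
Choosing $L=L(N)$ large makes this at most $C_N'\sigma\Lambda_j^{-N-1}$, with $C_N'\ge1$. After enlarging $C_N'$, the numerator in (c) is at most $C_N'\Lambda_j^{N+m+d+1}$. Define
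$$C_N^*=2\,N!\,C_N',\qquad E_N=C_N^*\sigma\Lambda_j^{-N-1}.$$
Then (b) holds. So does (c), because $\Lambda_j^{2N}/N!\to0$ for fixed $j$.

Every $e\in\mathcal E$ satisfies $\|e\|_{N_0}\le\sigma\Lambda_j^{-N_0}$. By (12) and (13), it follows that $\|y_j+tg_j+e\|_{p+d}\le C\rho$ for $0\le t\le1$. Take $\delta_0$ so small that this bound and the first bound in (17) are at most $R/2$. Then (a) holds.

Lemma 1, applied to $(x_j,y_j)$, $g_j$ and $\theta_j$, now gives $w_j$ and $e_j$ satisfying (11). ∎

### 2.4 Sharp estimates and convergence

Let $s>0$ and $q$ be such that $|y|_{s+d,q}<\infty$. Put
$$c_j=2^{j(s+d)}\mathcal K_j^{s+d+1}(y)+2^{-j}\sigma,\qquad\text{so that}\quad\|c\|_{\ell^q}\le3|y|_{s+d,q}.$$
Use (10) with $N\ge s+d+1$ and $\sigma'=C_N^*\sigma$. Together with (7) and $\Lambda_j\ge2^j$, this gives
$$\|g_j\|_t\le Cc_j2^{j(t-s-d)}\qquad(0\le t\le s+d+1).\tag{18}$$

For the high norm of $w_j$, (15), (16) and (18) give
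$$\|w_j\|_{s+1}\le C2^j\big(c_j+2^{-j\gamma}\|c\|_{\ell^\infty}\big).$$
For the low norm, first note that by (13), (16), $b\le d$ and $b+\ell<\beta$,
$$\|x_j\|_\ell\le C\sum_{i<j}2^{i(\ell+d-\beta)}\le C2^{j(d-b)}.$$
Hence (18) gives
$$\|w_j\|_0\le D_0\big(\|g_j\|_d+\|x_j\|_\ell\|g_j\|_b\big)\le Cc_j2^{-js}.$$

The vectors $S_{\theta_j}w_j$ satisfy the same two bounds. By interpolation, $x_j$ converges in $X_t$ for every $t<s$, and by (8) its limit $x$ satisfies $|x|_{s,q}\le C|y|_{s+d,q}$. By (9) and (11),
$$y_{j+1}-y=(S_{2^j}y-y)+(\bar e_j-S_{\Lambda_j}\bar e_j)+e_j\longrightarrow0\quad\text{in }Y_{t+d}\quad(t<s),$$
because $(\bar e_j)$ is bounded in every norm.

The sequence $(x_j,y_j)$ does not depend on $(s,q)$, and the choice $(s,q)=(\beta-d,\infty)$ is always allowed. This proves properties 1 and 2, with $\|x\|_p\le R/2$ and $\|y\|_{p+d}\le R/2$. If $y\in Y$, every $s$ is allowed. Then $(x_j,y_j)\to(x,y)$ in $X\times Y$, and (F0) gives property 3. Each constant in the proof involves only finitely many $A_t,B_t$. ∎

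## 3. Metric regularity and optimality

The next statement is the counterpart, under the full tame estimate (3), of the metric regularity result of [NT]. Write $\operatorname{dist}_{s,q}$ for distance in the norm $|\cdot|_{s,q}$.

**Corollary 2.** *Assume (F0)–(F2). Let $s+d>\max(p+d,b+\ell)$ and $1\le q\le\infty$. For all $(x,y)$ in a neighbourhood of $(0,0)$ in $X\times Y$,*
$$\operatorname{dist}_{s,q}\big(x,F^{-1}(y)\big)\le C\operatorname{dist}_{s+d,q}\big(y,F(x)\big).$$

*Proof.* Suppose $z\in F(x)$, with $\|x\|_p<R/2$ and $\|z\|_{p+d}<R/2$. Since $b\le d$, the translate $F(x+\cdot)-z$ satisfies (F0)–(F2) with radius $R/2$ and constants $A_t(1+\|x\|_{t+m})$ and $B_t(1+\|x\|_{t+\ell})$. Take $\beta=s+d$. Only finitely many of these constants enter $\delta$ and $C_s$, so $\delta$ and $C_s$ can be chosen uniformly for $x$ near $0$.

By (F1) at the origin, $\operatorname{dist}_{\beta,q}(y,F(x))\to0$ as $(x,y)\to(0,0)$. So, for $(x,y)$ near the origin, every almost nearest point $z\in F(x)$ satisfies $\|z\|_{p+d}<R/2$ and $|y-z|_{\beta,\infty}\le\delta M^{-\eta}$. Apply Theorem A to the translate, with datum $y-z$. ∎

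For the examples we use sequence scales $\|x\|_s^2=\sum_{n\ge1}\lambda_n^{2s}x_n^2$ with weights $\lambda_n\ge1$. The operator $S_\theta$ keeps the coordinates with $\lambda_n\le\theta$. We take $R=1$.

With weights $2^n$ on both sides, the linear map $F(x)_n=2^{-nd}x_n$ shows that the loss $d$ cannot be reduced and that $\beta\ge p+d$ is necessary. The other two restrictions are nonlinear.

**Proposition 3.** *Let $\ell>0$. Theorem A is false for $\beta=b+\ell$, and it is false for $\eta=0$, even for single-valued Gâteaux differentiable maps.*

*Proof.* For the first assertion, give $X$ the weights $\lambda_n=n^{2/\ell}2^n$ and $Y$ the weights $2^n$. Put $a_n=\lambda_n^\ell2^{nb}=n^22^{n(b+\ell)}$ and
$$F(x)_n=f_n(x_n),\qquad f_n(t)=a_n^{-1}\operatorname{arsinh}(2^na_nt).$$
Then $0<f_n'\le2^n$ and $1/f_n'(t)\le2^{-n}+a_n|t|$. The first inequality gives Gâteaux differentiability and (2) with $m=1$. The second gives (3), because $2^{-n}\lambda_n^s\le C_s2^{ns}$.

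On $U$ we have $|x_n|<1$, so $|F(x)_n|\le Cn/a_n$. The vector whose only nonzero coordinate is $y_n=2Cn/a_n$ therefore lies outside the $Y_0$-closure of $F(U)$. Yet its norm in $Y_{b+\ell}$ is $2C/n\to0$.

For the second assertion, give $X$ the weights $2^n$ and let $Y_s=\mathbb R$ for all $s$. Put $M_n=2^{n^2}$ and
$$F_n(x)=2^{-n\ell}\operatorname{arsinh}(M_n2^{n\ell}x_n).$$
These maps satisfy (2) with $M=M_n$ and $A_s=1$. They satisfy (3) with $B_s=\sup_{k\ge0}2^{ks-k^2}$, independently of $n$. But $\sup_U|F_n|\le Cn^22^{-n\ell}\to0$. ∎

## 4. Proof of Theorem B

Notation in this section is independent of Section 2.

The map will have the form $F(x)_{n+1}=x_{n+1}-2f_n(x_0,\dots,x_n)$, with $f_n$ extremely small. The equation $F(x)=y$ can then be solved forwards from an arbitrary $x_0$.

Although $f_n$ is small, we arrange that $2Df_n$ is nearly of rank one and expands the direction produced by $Df_{n-1}$. In that direction the linearized equation must be solved backwards, which determines the $0$-th coordinate of its solution. The maps $f_n$ are corrugations in the spirit of Nash [N1] and Kuiper [K].

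### 4.1 A corrugation

For $z,z'\in\mathbb C$, write $\langle z,z'\rangle=\operatorname{Re}(\bar zz')$. All derivatives are taken over $\mathbb R$.

**Lemma 4.** *There is $C_0\ge1$ with the following property. For every $\epsilon\in(0,1]$ there are smooth functions $\Psi_\epsilon,\Theta_\epsilon,a_\epsilon$ of $(\vartheta,z)\in\mathbb R\times\mathbb C$, with values in $\mathbb C$, $\mathbb R$ and $[1,9]$ respectively, such that*
$$|\partial_\vartheta^jD_z^k\Psi_\epsilon|+|\partial_\vartheta^jD_z^k\Theta_\epsilon|\le C_0\epsilon^{-j}\qquad(0\le j+k\le2),\tag{19}$$
$$\big|D_z\Psi_\epsilon\,h-a_\epsilon e^{i\Theta_\epsilon}\langle e^{i\vartheta},h\rangle\big|\le C_0\epsilon|h|\qquad(h\in\mathbb C).\tag{20}$$

*Proof.* For $r\in[0,1]^2$ and $\phi\in\mathbb R^2$, let
$$\Gamma(r,\phi)=\big(1+i\sqrt2\,r_1\cos\phi_1\big)^2\big(1+i\sqrt2\,r_2\cos3\phi_2\big)^2=\sum_k\Gamma_k(r)e^{ik\cdot\phi}.$$
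Then $\Gamma=ae^{i\Theta}$, where $a=|\Gamma|\in[1,9]$ and
$$\Theta=2\arctan(\sqrt2\,r_1\cos\phi_1)+2\arctan(\sqrt2\,r_2\cos3\phi_2).$$
The finitely many frequencies $k$ have $|k_1|\le2$ and $k_2\in3\mathbb Z$. So $k_1+k_2=0$ only for $k=0$. Also $\Gamma_0=(1-r_1^2)(1-r_2^2)$. Therefore
$$\Psi(r,\phi)=\sum_{k\ne0}\frac{\Gamma_k(r)}{i(k_1+k_2)}e^{ik\cdot\phi}$$
satisfies $(\partial_{\phi_1}+\partial_{\phi_2})\Psi=\Gamma$ whenever $\max(r_1,r_2)=1$. When $r_\nu=0$, the functions $\Psi,\Theta,a$ do not depend on $\phi_\nu$.

Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $j_1$ be an odd integer nearest to $\vartheta/\epsilon$, and $j_2$ an even integer nearest to it. Define $\Psi_\epsilon,\Theta_\epsilon,a_\epsilon$ by substituting
$$r_\nu=\chi(\vartheta/\epsilon-j_\nu),\qquad\phi_\nu=\langle e^{i\epsilon j_\nu},z\rangle\qquad(\nu=1,2)$$
into $\Psi,\Theta,a$. Near any point where $j_\nu$ jumps, $r_\nu$ vanishes. The resulting functions are therefore smooth, and they satisfy (19).

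We always have $\max(r_1,r_2)=1$ and $|e^{i\epsilon j_\nu}-e^{i\vartheta}|\le\epsilon$. Hence
$$D_z\Psi_\epsilon\,h=\sum_\nu\partial_{\phi_\nu}\Psi\,\langle e^{i\epsilon j_\nu},h\rangle=\Gamma\,\langle e^{i\vartheta},h\rangle+O(\epsilon|h|),$$
which is (20). ∎

### 4.2 The map and its fibres

Let $\mathcal X_s$ be the space of sequences $(x_n)_{n\ge0}$, with $x_0\in\mathbb R$ and $x_n\in\mathbb C$ for $n\ge1$, such that
$$\|x\|_s^2=\sum(4^{ns}|x_n|)^2<\infty.$$
Let $\mathcal Y_s$ be the corresponding space of complex sequences $(y_n)_{n\ge1}$.

Listing the real coordinates in order identifies each of $\mathcal X_s$ and $\mathcal Y_s$ with the closed span of $\{\cos(2^kt)\}_{k\ge0}$ in $H^s$, with equivalent norms. These identifications do not depend on $s$. It therefore suffices to construct $F:\mathcal X_s\to\mathcal Y_s$ with properties 1–3, and to extend it by the identity on the other Fourier modes.

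Let $(\epsilon_n)$ be a positive nonincreasing sequence with $\epsilon_n\to0$ and $\epsilon_0\le1/(12C_0^2)$. It will be specified in §4.4. Put $\rho_0=1$ and $\rho_n=\epsilon_n^2\rho_{n-1}$. Then $\rho_n$ decays faster than every exponential. Define $\vartheta_0=0$ and, for $n\ge0$,
$$\vartheta_{n+1}(x)=\Theta_{\epsilon_n}\big(\vartheta_n(x),x_n/\rho_n\big),\qquad f_n(x)=\rho_n\Psi_{\epsilon_n}\big(\vartheta_n(x),x_n/\rho_n\big),$$
$$F(x)_{n+1}=x_{n+1}-2f_n(x).$$
Each $f_n$ is a smooth function of $x_0,\dots,x_n$, and $|f_n|\le C_0\rho_n$.

The map $x\mapsto(x_0,F(x))$ is inverted by the recursion $x_{n+1}=y_{n+1}+2f_n(x)$. Both it and its inverse have continuous coordinates, and both differ from the identity by at most $2C_0\rho_n$ in coordinate $n+1$. By dominated convergence, it is a homeomorphism $\mathcal X_s\to\mathbb R\times\mathcal Y_s$ for every $s$, and hence also between the intersections over $s$. This proves property 3.

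### 4.3 The derivative is invertible

Define $A(x)$ by $(A(x)h)_{n+1}=h_{n+1}-2Df_n(x)h$. Fix $x$, let $a_n=a_{\epsilon_n}(\vartheta_n,x_n/\rho_n)$, and write $A(x)=T+Z$, where
$$(Th)_{n+1}=h_{n+1}-2a_ne^{i\vartheta_{n+1}}\langle e^{i\vartheta_n},h_n\rangle.$$
All bounds below are uniform in $x$.

**The main term.** Clearly $T:\mathcal X_s\to\mathcal Y_s$ is bounded. Write $h_n=(\xi_n+i\zeta_n)e^{i\vartheta_n}$ and $v_n=(\xi_n'+i\zeta_n')e^{i\vartheta_n}$, with real coefficients. Note that $\zeta_0=0$. The equation $Th=v$ becomes
$$\zeta_{n+1}=\zeta_{n+1}',\qquad\xi_n=\frac{\xi_{n+1}-\xi_{n+1}'}{2a_n}\qquad(n\ge0).$$
The backward shift has norm at most $1$ for every $s\ge0$, and $a_n\ge1$. By the contraction principle there is a unique solution $\xi$ with $\|\xi\|_s<\infty$, and $\|\xi\|_s\le\|\xi'\|_s$. Thus $T$ is an isomorphism and
$$\|h\|_s\le\|Th\|_s.\tag{21}$$

**The remainder.** Put $\tau_n=\rho_n\epsilon_n^{-1}|D\vartheta_n(x)h|$, so that $\tau_0=0$. The chain rule, (19) and (20) give
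$$\tau_{n+1}\le C_0\epsilon_{n+1}(\tau_n+|h_n|),\qquad|(Zh)_{n+1}|\le2C_0(\tau_n+\epsilon_n|h_n|).$$
Let $\pi_0=\pi_1=1$ and $\pi_k=\prod_{l=1}^{k-1}(C_0\epsilon_l)$ for $k\ge2$. Iterating the first inequality and using the monotonicity of $(\epsilon_n)$, we get
$$|(Zh)_{n+1}|\le2C_0^2\epsilon_n\sum_{k\le n}\pi_{n-k}|h_k|.$$
We have $\sum\pi_k\le3$, and $\sum4^{ks}\pi_k<\infty$ for every $s$. Young's inequality gives
$$\|Zh\|_0\le\tfrac12\|h\|_0,\qquad\|Zh\|_s\le C_s\epsilon_n\|h\|_s+4^{ns}\|Zh\|_0\quad\text{for every }n.\tag{22}$$
In the second bound, the coordinates of index greater than $n$ and those of index at most $n$ are estimated separately.

Let $L_t=T+tZ$ for $0\le t\le1$. By (21) and (22), $\|h\|_0\le2\|L_th\|_0$. Choose $n$ with $C_s\epsilon_n\le\frac12$. For $h\in\mathcal X_s$ we then have
$$\|h\|_s\le\|L_th\|_s+\tfrac12\|h\|_s+4^{ns}\|L_th\|_0.$$
So $\|h\|_s\le C_s'\|L_th\|_s$, uniformly in $t$. Since $L_0=T$ is onto, the method of continuity shows that $L_1=A(x)$ is an isomorphism $\mathcal X_s\to\mathcal Y_s$. Both $A(x)$ and its inverse are bounded uniformly in $x$.

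**Continuity.** Let $x'\to x$ in $\mathcal X_0$, and let $h$ be finitely supported. Then $A(x')h\to A(x)h$ coordinatewise, and $A(x')h$ stays bounded in $\mathcal Y_{s+1}$. So the convergence holds in $\mathcal Y_s$. By density and the uniform bounds, $(x,h)\mapsto A(x)h$ is continuous from $\mathcal X_0\times\mathcal X_s$ to $\mathcal Y_s$. Continuity of the inverse follows from
$$A(x')^{-1}-A(x)^{-1}=A(x')^{-1}\big(A(x)-A(x')\big)A(x)^{-1}.\tag{23}$$

Finally, $F(x+h)-F(x)=\int_0^1A(x+th)h\,dt$ holds in each coordinate, and hence in $\mathcal Y_s$. So $F$ is Lipschitz and Gâteaux differentiable, with $DF=A$. This proves property 1.

### 4.4 The modulus of continuity

Use the variables $z_k=x_k/\rho_k$ and maximum norms. The function $f_n/\rho_n$ is the restriction to $\vartheta=0$ of a composition of $n+1$ maps: first $(\vartheta,z)\mapsto(\Theta_{\epsilon_k}(\vartheta,z_k),z)$ for $k=0,\dots,n-1$, and then $(\vartheta,z)\mapsto\Psi_{\epsilon_n}(\vartheta,z_n)$.

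By (19), the first and second derivatives of these maps are bounded by $4C_0\epsilon_n^{-2}\le L:=\epsilon_n^{-3}$. By induction, a composition of $k$ such maps has first derivative at most $L^k$ and second derivative at most $L^{2k}$. Since $\rho_n\ge\epsilon_n^{2n}$,
$$|D^2f_n(x)[h,h']|\le\rho_n^{-1}L^{2n+2}\|h\|_0\|h'\|_0\le\epsilon_n^{-8(n+1)}\|h\|_0\|h'\|_0.$$

Let $t=\|x-x'\|_0$ and $n\ge1$. Use this bound for the coordinates $1,\dots,n$ of $(A(x)-A(x'))h$. For the remaining coordinates, use the uniform bound on $A$ at level $s+1$. Since $n4^{ns}\epsilon_n^n$ is bounded in $n$, we obtain
$$\|(A(x)-A(x'))h\|_s\le C_s\big(\epsilon_n^{-9n}t+4^{-n}\big)\|h\|_{s+1}.\tag{24}$$

Let $t_n=\sup\{t\in(0,1]:\omega(t)\le4^{1-n}\}$. By (5), for each $\alpha>0$ there is $c_\alpha>0$ with $\omega(t)\ge c_\alpha t^\alpha$ on $(0,1]$. So $\limsup t_n^{1/n}\le4^{-1/\alpha}$ for every $\alpha$, that is, $t_n^{1/n}\to0$. We now choose $\epsilon_n\to0$ so slowly that $\epsilon_n^9\ge4t_n^{1/n}$ for all large $n$.

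For small $t>0$, choose $n$ with $4^{-n}<\omega(t)\le4^{1-n}$. Then $t\le t_n$, so $\epsilon_n^{-9n}t\le4^{-n}$, and (24) gives property 2. For $t$ bounded away from $0$, property 2 follows from property 1.

### 4.5 No local inverse

By property 3, each point lies on a curve on which $F$ is constant. So $F$ is injective on no nonempty open set.

Suppose that $J$ is a Gâteaux differentiable right inverse of $F$ on a nonempty open set $W$. Since $F$ is Lipschitz in each norm, the chain rule applies and gives $DJ(y)=DF(J(y))^{-1}$. Theorem A then applies to a translate of $J$, with $m=d=b=\ell=0$ and suitable $p,R$. (For a fixed $H^s$, use the constant scale with $S_\theta=I$.) Hence $J(W)$ has nonempty interior. But $F$ is injective on $J(W)$, a contradiction. This proves property 4 and completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Choose $T\ge\max(p,\ell)$ large and $r\in(0,1]$ small, so that the hypotheses hold on $\mathcal U=\{x\in X:\|x\|_T<r\}$ and
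$$\nu:=(1+\alpha)\frac{T-m-d}{T}>1.$$
For $x,x+h\in\mathcal U$, let $Q=F(x+h)-F(x)-DF(x)h$. The mean value inequality, interpolation and (2) give
$$\|Q\|_0\le C\|h\|_m^{1+\alpha}\le C\|h\|_0^{(1+\alpha)(1-m/T)},\qquad\|Q\|_{T-m}\le C.$$
Interpolating again, $\|Q\|_d\le C\|h\|_0^\nu$. Since $DF(x)$ is injective, (3) applies to $u=h$ and yields
$$\|h\|_0\le C\|F(x+h)-F(x)\|_d+C\|h\|_0^\nu.$$
After decreasing $r$, we can absorb the last term:
$$\|h\|_0\le C\|F(x+h)-F(x)\|_d.\tag{25}$$
Thus $F$ is injective on $\mathcal U$.

By Theorem A, every $y$ in an open neighbourhood $\mathcal V$ of $0$ in $Y$ has a preimage $J(y)\in\mathcal U$ satisfying the estimates of that theorem. In particular, $J$ maps bounded sets to bounded sets. With (25) and interpolation, this shows that $J$ is continuous. So $F$ is a homeomorphism from the open set $\mathcal U\cap F^{-1}(\mathcal V)$ onto $\mathcal V$.

For differentiability, take $x=J(y)$ and $h=J(y+tv)-J(y)$, and let $t\to0$. Both $h$ and $Q$ stay bounded in every norm, and $\|h\|_0=O(|t|)$ by (25). Interpolation gives $\|h\|_m=O(|t|^{1-\epsilon})$ for every $\epsilon>0$. Hence $\|Q\|_0=O(|t|^{1+\alpha/2})$, and by interpolation $Q=o(|t|)$ in every norm. Since $h=DF(x)^{-1}(tv-Q)$, we conclude that $DJ(y)=DF(J(y))^{-1}$.

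Finally, the Hölder hypothesis, (2) and interpolation show that $(x,h)\mapsto DF(x)h$ is continuous on $\mathcal U\times X$. By (3) and the identity (23), so is $(x,v)\mapsto DF(x)^{-1}v$ on $\mathcal U\times Y$. Hence $DJ$ is jointly continuous. ∎

## References

[BH] P. Baldi, E. Haus, *A Nash–Moser–Hörmander implicit function theorem with applications to control and Cauchy problems for PDEs*, J. Funct. Anal. 273 (2017), 3875–3900.

[E] I. Ekeland, *An inverse function theorem in Fréchet spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 91–105.

[ES1] I. Ekeland, É. Séré, *A surjection theorem for maps with singular perturbation and loss of derivatives*, J. Eur. Math. Soc. 23 (2021), 3323–3349.

[ES2] I. Ekeland, É. Séré, *A local surjection theorem with continuous inverse in Banach spaces*, Rend. Lincei Mat. Appl. 35 (2024), 1–15.

[Ha] R. S. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. 7 (1982), 65–222.

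[Hö] L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976), 1–52.

[HZ] M. Hamamdjiev, N. Zlateva, *Hadamard inverse mapping theorem for certain continuously Gâteaux differentiable mappings*, arXiv:2611.22939.

[IZ1] M. Ivanov, N. Zlateva, *Surjectivity in Fréchet spaces*, arXiv:1805.07055.

[IZ2] M. Ivanov, N. Zlateva, *Inverse function theorem in Fréchet spaces*, arXiv:2005.12605.

[K] N. H. Kuiper, *On $C^1$-isometric imbeddings I, II*, Indag. Math. 17 (1955), 545–556, 683–689.

[N1] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.

[N2] J. Nash, *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956), 20–63.

[NT] H. V. Ngai, M. Théra, *Ekeland's inverse function theorem in graded Fréchet spaces revisited for multifunctions*, arXiv:1610.08736.

[SR] J. Saint Raymond, *Local inversion for differentiable functions and the Darboux property*, Mathematika 49 (2002), 141–158.
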